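\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\pf}[1][Proof]{\par\smallskip\noindent{\it #1}\quad}
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf Critical well-posedness and sharp explosion probabilities for stochastic fractional partial differential equations driven by multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

We prove existence, uniqueness and continuous dependence on the data for a class of stochastic fractional partial differential equations at critical regularity. The dissipation may have any order $2\alpha\in(0,2]$. The theorem contains that of R\"ockner, Zhu and Zhu. For the fractional Burgers, quasi-geostrophic and fractional Navier--Stokes equations it lowers their Sobolev index from $\frac d2+1-\alpha$ to the scaling index $\frac d2+1-2\alpha$, for data of any size. For linear multiplicative noise we show that the explosion probability tends to zero as the intensity grows, and we bound its rate on every Sobolev space above the critical one. For the supercritical Burgers equation the index and all the rates, including their logarithmic factors, are optimal, and we compute the limit of the rescaled explosion probability for every initial value.

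\medskip
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 35R60, 35R11, 35B44}

\noindent{\footnotesize{\bf Keywords}: critical regularity, local well-posedness, blow-up probability, fractional Burgers equation, quasi-geostrophic equation, Navier--Stokes equation}

\section{Introduction}

Let $A$ be a positive definite self-adjoint operator and let $0<\alpha\le1$. We study
\[
d\theta+(f(\theta)+A^\alpha\theta)\,dt=G(\theta)\,dW,\qquad \theta(0)=\theta_0,\tag{1.1}
\]
where $f$ is a nonlinear term and $W$ is a cylindrical Wiener process. The main examples are the fractional Burgers, quasi-geostrophic and fractional Navier--Stokes equations in dimension $d$. Their scaling leaves invariant the homogeneous Sobolev norm of order
\[
s_c=\tfrac d2+1-2\alpha .
\]

R\"ockner, Zhu and Zhu [RZZ14] proved local existence and uniqueness for (1.1) under coercivity, growth and local monotonicity conditions. For the three examples their theorem needs data in $H^{s_0}$ with $s_0\ge s_c+\alpha$ and $s_0\ge1$. Later work has gone in two directions. Tang and Wang [TW22] allow very singular noise and vanishing dissipation, and for transport nonlinearities they work with spatially Lipschitz solutions. Agresti and Veraar [AV24] reach critical spaces by maximal regularity. This requires $f$ to be of lower order than $A^\alpha$, which in the examples means $\alpha>\frac12$; see Goodair and Roodenburg [GR26] for the Navier--Stokes equation in that range. Without noise, the critical space is known to be admissible for $\alpha\le\frac12$ as well [Mi06, Ju07, DDL09]. We know of no such result for multiplicative noise.

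In the first part of the paper we prove a well-posedness theorem that reaches $s_c$ with no lower bound on $\alpha$ (Theorem 3.2). The constants in our hypotheses may grow like $\|\theta\|_{H^{s_0+\alpha}}^2$, which is merely integrable in time; in [RZZ14] they depend only on $\|\theta\|_{H^{s_0}}$. The exponent $2$ cannot be raised (Remark 5.6). We need coercivity at just one level above $s_0$, and we need no compactness, no moments of $\theta_0$ and no restriction $s_0\ge1$. The theorem also gives continuous dependence on $\theta_0$, and it covers Stratonovich transport noise.

The difficulty is that at critical regularity the norm of a large datum gives no lower bound for the lifespan. We replace the a priori estimate in $H^{s_0}$ by a bound on the high frequencies of the Galerkin approximations up to their exit times (Lemma 3.4). To obtain it we compare solutions of one Galerkin system started from all dyadic truncations of $\theta_0$. The idea of combining an estimate in a stronger norm with a Lipschitz bound in a weaker one goes back to Tartar [Ta72] and Bona and Smith [BS75]. We use it in the dyadic form found in [ABITZ24], where it gives the continuity of a deterministic flow already defined on a ball. Here it produces the lifespan itself. Cauchy estimates up to exit times were used by Glatt-Holtz and Ziane [GZ09].

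In the second part we take the noise $\beta\theta\,dW$ with a real Brownian motion $W$. Following Glatt-Holtz and Vicol [GV14], it was shown in [RZZ14] that the explosion time $\zeta$ is infinite with high probability when $|\beta|$ is large. For the quasi-geostrophic equation in $H^{s_c+\alpha}$ their bound reads $P(\zeta<\infty)=O(|\beta|^{-1/2})$. See [BK26] for a degenerate linear noise, [BMX25, HLL24] for superlinear noises that exclude explosion, and [AMT22] for explosion with positive probability in a nonlocal transport equation.

We extend the qualitative statement to critical data (Theorem 4.1). For the three examples and $s=s_c+2\alpha\kappa$ we then prove that, as $|\beta|\to\infty$,
\[
\sup_{\|\theta_0\|_{H^s}\le1}P(\zeta<\infty)\le C
\begin{cases}
|\beta|^{-2\kappa}(\log|\beta|)^{\kappa-1},&0<\kappa<1,\\
\beta^{-2}(\log|\beta|)^{1/2},&\kappa=1,\\
\beta^{-2},&\kappa>1
\end{cases}\tag{1.2}
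\]
(Theorem 4.2). In the case just quoted this is $O(|\beta|^{-1}(\log|\beta|)^{-1/2})$. For $\kappa>1$ we also show $\limsup\beta^2P(\zeta<\infty)\le2/T^*$, where $T^*$ is the lifespan of the inviscid deterministic solution. We use Dufresne's identity [Du90], which Dozzi and L\'opez-Mimbela [DL10] applied to the explosion of semilinear heat equations.

For the Burgers equation with $\alpha<\frac12$ these results are optimal (Theorem 5.5). Each line of (1.2) has a matching lower bound, well-posedness fails in $H^s$ for $\frac12<s<s_c$, and for every $\theta_0\in H^{s_c}$
\[
\lim_{|\beta|\to\infty}\beta^2P(\zeta<\infty)=2\sup_{x<y}\frac{\theta_0(x)-\theta_0(y)}{y-x}\in[0,\infty].
\]
We prove no lower bounds for the other two equations, and our examples do not include domains with boundary.

Section 2 collects notation and two lemmas. Section 3 contains the local theory and Section 4 the non-explosion results. The examples are treated in Section 5.

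\section{Notations and Preliminaries}

Let $H$ be a separable Hilbert space with norm $|\cdot|$ and inner product $\la\cdot,\cdot\ra$. Let $A$ be self-adjoint with $A\ge\lambda_1>0$, and put $\Lambda=A^{1/2}$. For $s\in\mathbb R$ the space $H^s$ has the inner product $\la u,v\ra_s=\la\Lambda^su,\Lambda^sv\ra$ and the norm $\|\cdot\|_s$. The same bracket denotes the duality of $H^{s-\alpha}$ and $H^{s+\alpha}$.

Let $K$ be another separable Hilbert space. For $B\in L_2(K,H^s)$ we write $\|B\|_s$ for the Hilbert--Schmidt norm and $|\la B,v\ra_s|$ for the norm of the functional $k\mapsto\la Bk,v\ra_s$. For a path $u$ we set
\[
\|u\|_{s,t}^2=\sup_{t'\le t}\|u(t')\|_s^2+\int_0^t\|u(t')\|_{s+\alpha}^2\,dt'.
\]
For $j\ge0$ let $P_j=1_{[0,2^j]}(\Lambda)$ and $Q_j=I-P_j$. Let $\Delta_0=P_0$ and $\Delta_{j+1}=P_{j+1}-P_j$, and put $H_n=P_nH$, $H_\infty=\bigcup_nH_n$. For $a\le b$,
\[
\|P_ju\|_{b,t}\le2^{j(b-a)}\|u\|_{a,t},\qquad \|Q_ju\|_{a,t}\le2^{-j(b-a)}\|u\|_{b,t}.\tag{2.1}
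\]
We fix a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfying the usual conditions. We write $E_0$ and $\mathbb P_0$ for expectation and probability conditional on $\mathcal F_0$. The first lemma is a standard stochastic Gronwall inequality.

\head{Lemma 2.1} Let $\tau$ be a bounded stopping time and $\mathcal M$ a continuous local martingale. Let $Y\ge0$ be continuous and adapted, and let $D,\phi,F\ge0$ be progressive and pathwise integrable on $[0,\tau]$. Suppose that on $[0,\tau]$
\[
dY+\varepsilon D\,dt\le(\phi Y+F)\,dt+d\mathcal M,\qquad d\la\mathcal M\ra\le LY(D+\phi Y+F)\,dt,
\]
and that $\int_0^\tau\phi\,dt\le L$. Then
\[
E_0\Big[\sup_{t\le\tau}Y+\int_0^\tau D\,dt\Big]\le C(\varepsilon,L)\Big(Y(0)+E_0\int_0^\tau F\,dt\Big).
\]

\pf By restricting to sets in $\mathcal F_0$ and stopping, we may assume that $Y$, $\mathcal M$ and the integrals are bounded, with $\mathcal M(0)=0$. It\^o's formula for $\exp(-2\int_0^t\phi)\,Y$ bounds $E_0\int_0^\tau(D+\phi Y)\,dt$ by the asserted right-hand side. The BDG inequality gives
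\[
E_0\sup_{t\le\tau}|\mathcal M|\le\tfrac12E_0\sup_{t\le\tau}Y+CE_0\int_0^\tau(D+\phi Y+F)\,dt .
\]
Insert both bounds in the integrated inequality for $Y$. Monotone convergence removes the stopping.\eop

For a real Brownian motion $W$ put
\[
M_t=e^{\beta W_t-\beta^2t/2},\qquad I_t=\int_0^tM_{t'}\,dt'.
\]

\head{Lemma 2.2} For $\beta\ne0$ and $t,y>0$,
\begin{gather*}
P(I_\infty>y)=1-e^{-2/(\beta^2y)},\qquad P(I_\infty-I_t>y)\le\Big(\frac2{\beta^2y}\Big)^{1/2}e^{-\beta^2t/8},\\
P\Big(\sup_{[0,\infty)}M>y\Big)\le y^{-1},\qquad P\Big(\sup_{[0,t]}M>y\Big)\le y^{-2}e^{\beta^2t}.
\end{gather*}

\pf Dufresne's identity [Du90] states that $2/(\beta^2I_\infty)$ is a standard exponential variable, which is the first formula. Next, $I_\infty-I_t$ is $M_t$ times an independent copy of $I_\infty$. The second bound therefore follows from $1-e^{-x}\le x^{1/2}$ and $EM_t^{1/2}=e^{-\beta^2t/8}$. The last two bounds are Doob's inequality.\eop

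\section{Local existence and uniqueness at critical regularity}

Fix real numbers $r<s_0<s_1$ and $r_1>r$, and a cylindrical Wiener process $W$ on $K$. We assume that $f$ maps $H^{s_0+\alpha}$ to $H^{r-\alpha}$ and that $\la f(\cdot),\varphi\ra$ is continuous for each $\varphi\in H_\infty$. We assume that $G:H^{s_0+\alpha}\to L_2(K,H^r)$ is Lipschitz on bounded sets. Let $\varepsilon_0,L>0$, let $\rho\ge1$ be a nondecreasing function, and put
\[
\Phi(v)=\rho(\|v\|_{s_0})\big(1+\|v\|_{s_0+\alpha}^2\big).\tag{3.1}
\]
Our conditions are the following.

\medskip
(c.1) (Coercivity at level $s_1$) For $v\in H_\infty$,
\begin{align*}
-2\la f(v),v\ra_{s_1}+\|G(v)\|_{s_1}^2&\le(2-\varepsilon_0)\|v\|_{s_1+\alpha}^2+\Phi(v)(1+\|v\|_{s_1}^2),\\
|\la G(v),v\ra_{s_1}|^2&\le\|v\|_{s_1}^2\big(L\|v\|_{s_1+\alpha}^2+\Phi(v)(1+\|v\|_{s_1}^2)\big).
\end{align*}

(c.2) (Growth) For $v\in H^{s_0+\alpha}$ we have $\|f(v)\|_{r-\alpha}^2+\|G(v)\|_{r_1}^2\le\Phi(v)$.

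\medskip
(c.3) (Local monotonicity at level $r$) For $u,v\in H^{s_0+\alpha}$, with $y=u-v$ and $\phi=\Phi(u)+\Phi(v)$,
\begin{align*}
-2\la f(u)-f(v),y\ra_r+\|G(u)-G(v)\|_r^2&\le(2-\varepsilon_0)\|y\|_{r+\alpha}^2+\phi\|y\|_r^2,\\
|\la G(u)-G(v),y\ra_r|^2&\le\|y\|_r^2\big(L\|y\|_{r+\alpha}^2+\phi\|y\|_r^2\big).
\end{align*}

\head{Definition 3.1} (i) A local strong solution of (1.1) is a pair $(\theta,\tau)$ with the following properties: $\tau$ is a bounded stopping time, $\theta(\cdot\wedge\tau)$ is adapted and continuous in $H^{s_0}$, $\|\theta\|_{s_0,\tau}<\infty$ a.s., and the integral form of (1.1) holds in $H^{r-\alpha}$ on $[0,\tau]$.

(ii) Let $\zeta>0$ be a stopping time and $\theta$ a process on $[0,\zeta)$ with $\|\theta\|_{s_0,t}<\infty$ for $t<\zeta$. Put $\tau_R=\inf\{t:\|\theta\|_{s_0,t}\ge R\}$. We call $(\theta,\zeta)$ a maximal strong solution if $\|\theta\|_{s_0,t}\to\infty$ as $t\uparrow\zeta$ on $\{\zeta<\infty\}$, and $(\theta,\tau_R\wedge T)$ is a local strong solution for all $R,T>0$.

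\head{Theorem 3.2} Assume (c.1)--(c.3), and let $\theta_0$ be any $\mathcal F_0$-measurable $H^{s_0}$-valued random variable.

(i) There is a maximal strong solution $(\theta,\zeta)$. Every local strong solution $(\theta',\tau)$ with initial value $\theta_0$ satisfies $\tau<\zeta$ and $\theta'=\theta$ on $[0,\tau]$ a.s.

(ii) Let $\theta_0^k\to\theta_0$ in $H^{s_0}$ in probability, and let $(\theta^k,\zeta^k)$ be the corresponding solutions. Then for all $T,\epsilon>0$,
\[
P\big(\zeta>T,\ \text{and}\ \zeta^k\le T\ \text{or}\ \|\theta^k-\theta\|_{s_0,T}>\epsilon\big)\to0 .
\]

(iii) Almost surely, $\theta$ is bounded in $H^{s_1}$ on compact subsets of $(0,\zeta)$. If $\theta_0\in H^{s_1}$, it is bounded in $H^{s_1}$ on compact subsets of $[0,\zeta)$.

\head{Remark 3.3} Conditions (b.1)--(b.3), (G.1) and (G.2) of [RZZ14] imply (c.1)--(c.3) with $r=0$, $r_1=s_0$ and $s_1=s_0+1$. Their growth bound extends to $H^{s_0+\alpha}$ by the assumed weak continuity of $f$.

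Their conditions at level $s_0$ also give $E_0\int_0^\sigma\|\theta_n\|_{s_0+\alpha}^2\,dt\le C(R,T)$ for the approximations below, where $\sigma\le T$ is the exit time from the $H^{s_0}$-ball of radius $R$. By Step 2 and Fatou's lemma, $\|\theta(t)\|_{s_0}$ is then itself unbounded on $\{\zeta<\infty\}$. Thus Theorem 3.2 contains [RZZ14, Theorem 3.2].

\medskip
Consider on $H_n$ the Galerkin equation
\[
du+(P_nf(u)+A^\alpha u)\,dt=P_nG(u)\,dW.\tag{3.2}
\]
All the norms $\|\cdot\|_s$ are equivalent on $H_n$. After multiplication by a Lipschitz cutoff with bounded support, the drift is bounded, hemicontinuous and one-sided Lipschitz for $\la\cdot,\cdot\ra_r$, and the noise coefficient is bounded and Lipschitz. Such equations have unique global solutions [PR07, Theorem 4.2.4]. Hence (3.2) has a unique solution up to an explosion time.

Let $\theta_n$ be the solution with $\theta_n(0)=P_n\theta_0$. We set $\|\theta_n\|_{s_0,t}=\infty$ from its explosion time on, and $\tau_R^n=\inf\{t:\|\theta_n\|_{s_0,t}\ge R\}$.

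Let $u,u'$ solve (3.2) for the same $n$. Let $\sigma\le T$ be a stopping time such that $\|u\|_{s_0,\sigma}$ and $\|u'\|_{s_0,\sigma}$ are at most $R$ on $\{\sigma>0\}$. Then $\int_0^\sigma\Phi(u)\,dt\le\rho(R)(T+R^2)$, and likewise for $u'$. It\^o's formula, (c.1), (c.3) and Lemma 2.1 give
\begin{align*}
E_0\|u\|_{s_1,\sigma}^2&\le C(1+\|u(0)\|_{s_1}^2),\tag{3.3}\\
E_0\|u-u'\|_{r,\sigma}^2&\le C\|u(0)-u'(0)\|_r^2,\tag{3.4}
\end{align*}
with $C=C(R,T)$ independent of $n$.

With $\eta=s_1-s_0$, define for $x\in H^{s_0}$
\[
\delta_J(x)=4^{-J\eta}+\sum_{k\ge0}\min\{1,4^{(k-J)\eta}\}\|\Delta_kx\|_{s_0}^2 .
\]
Then $\delta_J(x)\to0$ as $J\to\infty$, and $\delta_J^{1/2}$ is $1$-Lipschitz on $H^{s_0}$. Summing geometric series gives
\[
\sum_{j\ge J}\Big(4^{-j\eta}(1+\|P_jx\|_{s_1}^2)+4^{j(s_0-r)}\|Q_jx\|_r^2\Big)\le C\delta_J(x).\tag{3.5}
\]
The next lemma is the key estimate.

\head{Lemma 3.4} For all $R,T>0$ there is $C$ such that, for all $n,J\ge0$ and $0<\epsilon\le1$,
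\[
\mathbb P_0\big(\|Q_J\theta_n\|_{s_0,\tau_R^n\wedge T}>\epsilon\big)\le C\epsilon^{-2}\delta_J(\theta_0).
\]

\pf We may assume $J<n$. Put $\tau=\tau_R^n\wedge T$. For $J\le j\le n$ let $u^j$ solve (3.2), with this fixed $n$, from $P_j\theta_0$. Define
\begin{gather*}
\sigma=\tau\wedge\inf\Big\{t:\max_{J\le j\le n}\|u^j-\theta_n\|_{s_0,t}\ge1\Big\},\\
a_j=2^{-j\eta}\|u^j\|_{s_1,\sigma},\qquad b_j=2^{j(s_0-r)}\|u^j-\theta_n\|_{r,\sigma},\qquad Z=\sum_{j=J}^n(a_j^2+b_j^2).
\end{gather*}
On $\{\sigma>0\}$ we have $\|u^j\|_{s_0,\sigma}\le R+1$ for every $j$. Hence (3.3)--(3.5) give $E_0Z\le C\delta_J(\theta_0)$.

By (2.1),
\[
\|\Delta_{j+1}\theta_n\|_{s_0,\sigma}\le\|Q_ju^j\|_{s_0,\sigma}+\|P_{j+1}(\theta_n-u^j)\|_{s_0,\sigma}\le a_j+2^{s_0-r}b_j .
\]
Squaring and summing over $j$, we get $\|Q_J\theta_n\|_{s_0,\sigma}\le C_1Z^{1/2}$. Consequently, for every $j$,
\begin{align*}
\|u^j-\theta_n\|_{s_0,\sigma}&\le\|P_j(u^j-\theta_n)\|_{s_0,\sigma}+\|Q_ju^j\|_{s_0,\sigma}+\|Q_j\theta_n\|_{s_0,\sigma}\\
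&\le b_j+a_j+C_1Z^{1/2}\le(C_1+2)Z^{1/2}.
\end{align*}
Suppose $(C_1+2)Z^{1/2}<\epsilon$. Then the maximum in the definition of $\sigma$ is less than $1$ at time $\sigma$. By continuity $\sigma=\tau$, and so $\|Q_J\theta_n\|_{s_0,\tau}<\epsilon$. Chebyshev's inequality finishes the proof.\eop

\pf[Proof of Theorem 3.2] [Step 1] (Cauchy property up to exit times) Let $m>n$, $y=\theta_m-\theta_n$ and $\tau=\tau_R^n\wedge\tau_R^m\wedge T$. Put $B=P_mG(\theta_m)-P_nG(\theta_n)$. Since $y\in H_m$ and $Q_ny=Q_n\theta_m$,
\begin{align*}
\la P_mf(\theta_m)-P_nf(\theta_n),y\ra_r&=\la f(\theta_m)-f(\theta_n),y\ra_r+\la f(\theta_n),Q_n\theta_m\ra_r,\\
\|B\|_r^2&\le\|G(\theta_m)-G(\theta_n)\|_r^2+\|Q_nG(\theta_m)\|_r^2,\\
\la B,y\ra_r&=\la G(\theta_m)-G(\theta_n),y\ra_r+\la Q_nG(\theta_n),y\ra_r .
\end{align*}
Let $\gamma=\min\{s_0-r,r_1-r\}$ and $\phi=\Phi(\theta_n)+\Phi(\theta_m)$. By (c.2), each of
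\[
|\la f(\theta_n),Q_n\theta_m\ra_r|,\qquad\|Q_nG(\theta_m)\|_r^2,\qquad\|Q_nG(\theta_n)\|_r^2
\]
is at most $2^{-n\gamma}\phi$. So (c.3) and Lemma 2.1, with $F=C2^{-n\gamma}\phi$, give
\[
E_0\|y\|_{r,\tau}^2\le C\big(\|Q_n\theta_0\|_r^2+2^{-n\gamma}\big).
\]
Moreover,
\[
\|y\|_{s_0,\tau}\le2^{J(s_0-r)}\|y\|_{r,\tau}+\|Q_J\theta_n\|_{s_0,\tau}+\|Q_J\theta_m\|_{s_0,\tau}.\tag{3.6}
\]
Let first $n,m\to\infty$ and then $J\to\infty$, using Lemma 3.4 and dominated convergence. We obtain $\|y\|_{s_0,\tau}\to0$ in probability, for all $R$ and $T$.

\smallskip
[Step 2] (Construction of $\theta$ and $\zeta$) By Step 1 and the Borel--Cantelli lemma there is a subsequence such that a.s., for all large $k$,
\[
\|\theta_{n_{k+1}}-\theta_{n_k}\|_{s_0,\sigma_k}\le2^{-k},\qquad\text{where }\sigma_k=\tau_k^{n_k}\wedge\tau_k^{n_{k+1}}\wedge k.\tag{3.7}
\]
The functions $N_k(t)=\|\theta_{n_k}\|_{s_0,t}$ are continuous and nondecreasing, with values in $[0,\infty]$. For large $k$,
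\[
|N_{k+1}(t)\wedge k-N_k(t)\wedge k|\le2^{-k}\qquad(t\le k).
\]
For $t\le\sigma_k$ this follows from (3.7). If $\sigma_k<t\le k$, one of the two functions has reached $k$ at time $\sigma_k$, so both are at least $k-2^{-k}$ from then on.

Therefore $N_k\to N$ pointwise, and $N_k\wedge R\to N\wedge R$ locally uniformly for every $R$. The limit $N:[0,\infty)\to[0,\infty]$ is adapted, continuous and nondecreasing, and $N(0)=\|\theta_0\|_{s_0}$. Thus
\[
\zeta=\inf\{t:N(t)=\infty\}
\]
is a strictly positive stopping time, and $N(t)\uparrow\infty$ as $t\uparrow\zeta$ on $\{\zeta<\infty\}$.

If $t<\zeta$, then $\sigma_k\ge t$ for large $k$. By (3.7), $\theta_{n_k}$ converges in the norm $\|\cdot\|_{s_0,t}$. The limit $\theta$ is adapted and continuous in $H^{s_0}$ on $[0,\zeta)$, and $\|\theta\|_{s_0,t}=N(t)$. We record two consequences:
\[
\tau_{R+1}^{n_k}\ge\tau_R\wedge T\ \text{ for large }k,\qquad \zeta>t\ \text{ a.s.\ on }\Big\{\sup_n\|\theta_n\|_{s_0,t}<\infty\Big\}.\tag{3.8}
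\]

\smallskip
[Step 3] (The equation) Let $t<\zeta$. The convergence in Step 2 implies that the functions $\Phi(\theta_{n_k})$ are uniformly integrable on $[0,t]$. By (c.2), the continuity assumptions and Vitali's theorem, for $\varphi\in H_\infty$,
\[
\int_0^t\Big(|\la f(\theta_{n_k})-f(\theta),\varphi\ra|+\|P_{n_k}G(\theta_{n_k})-G(\theta)\|_r^2\Big)\,dt'\to0 .
\]
Stop (3.2) at $\tau_{R+1}^{n_k}\wedge\tau_R\wedge T$ and use (3.8). The stochastic integrals converge uniformly in probability, so (1.1) holds on $[0,\tau_R\wedge T]$ when tested with $\varphi$. By (c.2) it holds in $H^{r-\alpha}$. Hence $(\theta,\zeta)$ is a maximal strong solution.

\smallskip
[Step 4] (Uniqueness) Let $y$ be the difference of two local strong solutions. Apply It\^o's formula to $\|P_jy\|_r^2$ and let $j\to\infty$. All terms converge, because $y\in L^2_tH^{r+\alpha}$, the drift is in $L^2_tH^{r-\alpha}$ and the noise coefficient is in $L^2_tL_2(K,H^r)$. Thus (3.4) also holds for solutions of (1.1). For equal data the two solutions agree up to every joint exit time. Since $N(t)\to\infty$ at a finite $\zeta$, this proves (i).

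\smallskip
[Step 5] (Continuous dependence) By (3.8) and Fatou's lemma, Lemma 3.4 also holds for $\theta$ and $\tau_R$, with the constant for $R+1$. The same is true for $\theta^k$ and its exit times $\tilde\tau_R^k$.

Let $\sigma=\tau_R\wedge\tilde\tau_R^k\wedge T$. Use the splitting (3.6) for $\theta^k-\theta$, the bound (3.4) and the Lipschitz property of $\delta_J^{1/2}$. We get $\|\theta^k-\theta\|_{s_0,\sigma}\to0$ in probability. If this norm is less than $1$ and $N(T)<R-1$, then $\sigma=T<\zeta^k$. Letting $R\to\infty$ proves (ii).

\smallskip
[Step 6] (Regularity) Put $q=\max\{1,(s_1-s_0)/\alpha\}$. Interpolation and Young's inequality give, for $t\le T$,
\[
qt^{q-1}(1+\|v\|_{s_1}^2)\le\tfrac{\varepsilon_0}2t^q\|v\|_{s_1+\alpha}^2+C(1+\|v\|_{s_0+\alpha}^2).
\]
By (c.1), Lemma 2.1 applies to $Y=t^q(1+\|\theta_n\|_{s_1}^2)$ and yields
\[
E_0\sup_{t\le\tau_R^n\wedge T}t^q\|\theta_n(t)\|_{s_1}^2\le C(R,T).\tag{3.9}
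\]
Now (iii) follows from (3.9), (3.3), (3.8) and Fatou's lemma.\eop

\section{Non-explosion of solutions driven by linear multiplicative noise}

In this section $W$ is a real Brownian motion, $\beta\neq0$, and $\theta_0\in H^{s_0}$ is deterministic. We consider
\[
d\theta+(f(\theta)+A^\alpha\theta)\,dt=\beta\theta\,dW.\tag{4.1}
\]
We assume that $f$ satisfies (c.1)--(c.3) with $G=0$. Theorem 3.2 then applies to (4.1), after enlarging $\rho$. Put
\[
p_\beta(\theta_0)=1-P\Big(\zeta=\infty,\ \lim_{t\to\infty}\|\theta(t)\|_{s_0}=0\Big).
\]
As in [GV14, RZZ14] we remove the noise by a change of variables. By It\^o's formula, $v_n=\theta_n/M$ solves
\[
v_n'+A^\alpha v_n+P_nf_t(v_n)=0,\qquad f_t(v)=M_t^{-1}f(M_tv).\tag{4.2}
\]

For the first result we need the homogeneous forms of (c.1) and (c.2). Both follow from the hypotheses of [RZZ14, Theorem 4.1].

\medskip
(c.1$'$) For $v\in H_\infty$,
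\begin{gather*}
-2\la f(v),v\ra_{s_1}\le(2-\varepsilon_0)\|v\|_{s_1+\alpha}^2+\Phi(v)\|v\|_{s_1}^2,\\
\|f(v)\|_{r-\alpha}\le\rho(\|v\|_{s_0})\|v\|_{s_0+\alpha}.
\end{gather*}

\head{Theorem 4.1} Under (c.1$'$), $p_\beta(\theta_0)\to0$ as $|\beta|\to\infty$ for every $\theta_0\in H^{s_0}$.

\pf Fix $\ell>1$ and work on the event $\{\sup M\le\ell\}$, whose probability is at least $1-1/\ell$. There $f_t$ satisfies (c.1$'$) and (c.3) with a function $\rho$ that depends on $\ell$ but not on $t$ or $\beta$. The proofs of Lemma 3.4 and (3.9) therefore apply pathwise to (4.2), with deterministic constants independent of $n$ and $\beta$.

Let $\tau$ be the first time at which $\|v_n\|_{s_0,t}=\|\theta_0\|_{s_0}+2$, truncated at $1$. There is a $J$ with $\|Q_Jv_n\|_{s_0,\tau}\le1$ for all $n$. By (4.2), $\|P_J(v_n(t)-v_n(0))\|_{s_0}\le Ct^{1/2}$ for $t\le\tau$. Hence
\[
\|v_n\|_{s_0,t}\le\|\theta_0\|_{s_0}+1+Ct^{1/2}\qquad(t\le\tau).
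\]
It follows that $\tau\ge t_0$ and, by (3.9), that $\|v_n(t_0)\|_{s_1}\le K_0$. Here $t_0>0$ and $K_0$ depend on $\theta_0$ and $\ell$, but not on $n$ or $\beta$.

There are $\delta,C_*>0$ such that $\|u\|_{s_1}\le\delta$ implies
\[
\Phi(u)\|u\|_{s_1}^2\le\tfrac{\varepsilon_0}2\|u\|_{s_1+\alpha}^2+2C_*\|u\|_{s_1}^2 .
\]
So, as long as $\|\theta_n\|_{s_1}\le\delta$,
\[
\tfrac d{dt}\|v_n\|_{s_1}^2+\tfrac{\varepsilon_0}2\|v_n\|_{s_1+\alpha}^2\le2C_*\|v_n\|_{s_1}^2 .
\]
Since $\sup_{t\ge t_0}|W_t|/t<\infty$, the event $\{M_t\le e^{-\beta^2t/4}\text{ for all }t\ge t_0\}$ has probability tending to $1$. On it, for large $|\beta|$, a continuity argument gives
\[
\|\theta_n(t)\|_{s_1}\le K_0e^{(C_*-\beta^2/4)t}<\delta\qquad(t\ge t_0).
\]
It also gives a bound on $\|\theta_n\|_{s_0,t}$ for each $t$ that is uniform in $n$. By (3.8), $\limsup p_\beta(\theta_0)\le1/\ell$. Let $\ell\to\infty$.\eop

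To obtain rates we use the structure of a quadratic transport term. Put $s_*=s_0+2\alpha$.

\medskip
(c.4) We have $f(av)=a^2f(v)$ for $a>0$. For each $s\ge s_0$ there is $C_s$ such that
\[
|\la f(v),v\ra_s|\le C_s\sum_{0\le i\le j}2^{is_*}|\Delta_iv|\,\|\Delta_jv\|_s^2\qquad(v\in H_\infty).
\]

\head{Theorem 4.2} Assume (c.4). Let $\kappa\ge0$, $s=s_0+2\alpha\kappa$ and $0\ne\theta_0\in H^s$. The following bounds hold with $C$ independent of $\beta$ and $\theta_0$.

(i) If $\kappa<1$ and $\mu:=\|\theta_0\|_s|\beta|^{-2\kappa}\le\frac12$, then $p_\beta(\theta_0)\le C\mu\,(\log\frac1\mu)^{\kappa-1}$.

(ii) If $\kappa=1$, then $p_\beta(\theta_0)\le C\|\theta_0\|_s\,\beta^{-2}(\log(2+\beta^2))^{1/2}$.

(iii) If $\kappa>1$, then $p_\beta(\theta_0)\le C\|\theta_0\|_s\,\beta^{-2}$.

\pf We let the dissipation smooth the solution up to a time $T>0$, to be chosen later, and afterwards we use the damping. In the three cases put, respectively,
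\[
\omega=T^{\kappa-1},\qquad\omega=(\log(2+1/T))^{1/2},\qquad\omega=1 .
\]
Let $x_j=T4^{\alpha j}$. Since $s_*-s=2\alpha(1-\kappa)$,
\[
\sum_{i\le j}4^{i(s_*-s)}\le C\omega^2(1+x_j)^2,\qquad \sum_{i\ge0}4^{i(s_*-s)}(1+x_i)^{-4}\le C\omega^2.\tag{4.3}
\]
The first bound is a direct summation. The second follows from the first by treating $x_i\le1$ and $x_i>1$ separately.

Write $v=v_n$ and $\lambda=(t\wedge T)/4$, and set
\[
\mathcal E=\|v\|_s^2+\lambda^4\|v\|_{s+4\alpha}^2,\qquad \mathcal D=\|v\|_{s+\alpha}^2+\lambda^4\|v\|_{s+5\alpha}^2 .
\]
Let $\mathcal E_j$ be the expression $\mathcal E$ for $\Delta_jv$. Then $\sum_j\mathcal E_j=\mathcal E$ and $\sum_j4^{\alpha j}\mathcal E_j\le C\mathcal D$. The inequality $y^3\le1+y^4$ gives $\lambda^3\|v\|_{s+4\alpha}^2\le\mathcal D$. Since $f_t=M_tf$, we get from (4.2) and (c.4)
\[
\mathcal E'+\mathcal D\le CM\sum_jS_j\mathcal E_j,\qquad S_j=\sum_{i\le j}2^{is_*}|\Delta_iv| .
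\]
By (4.3) and the Cauchy--Schwarz inequality, $S_j\le C\omega(1+x_j)\mathcal E^{1/2}$ at all times, and $S_j\le C\omega\mathcal E^{1/2}$ for $t\ge T$. Hence
\[
\mathcal E'+\mathcal D\le C_1M\omega\,\mathcal E^{1/2}
\begin{cases}\mathcal E+T\mathcal D,&t<T,\\ \mathcal E,&t>T.\end{cases}
\]

Put $z=\omega\|\theta_0\|_s$, and consider the event on which
\[
4C_1zT\sup_{[0,T]}M\le1\qquad\text{and}\qquad4C_1zI_\infty\le1 .
\]
As long as $\mathcal E\le4\|\theta_0\|_s^2$, we have $\mathcal E'+\frac12\mathcal D\le\mathcal E/(2T)$ before time $T$, and $\mathcal E'+\mathcal D\le2C_1zM\mathcal E$ after it. Gronwall's lemma improves the assumed bound to $\mathcal E\le e\|\theta_0\|_s^2$. So this bound holds for all times, and $\int_0^\infty\mathcal D\,dt\le C\|\theta_0\|_s^2$, uniformly in $n$. By (3.8), on this event $\zeta=\infty$ and $\|\theta(t)\|_{s_0}\le CM_t\|\theta_0\|_s\to0$. Lemma 2.2 now gives
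\[
p_\beta(\theta_0)\le C(zT)^2e^{\beta^2T}+Cz\beta^{-2}.
\]

For $\kappa\ge1$ take $T=\beta^{-2}$. Since $p_\beta\le1$, this gives (ii) and (iii). For $\kappa<1$ take $T=\ell/\beta^2$ with $\ell=\frac12\log\frac1\mu$. The two terms become $C\mu^{3/2}\ell^{2\kappa}$ and $C\mu\ell^{\kappa-1}$, which gives (i).\eop

\section{Application to some examples}

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ and $A=-\Delta$. Let $H$ consist of the $L^2$ functions with mean zero, or of the divergence-free $L^2$ vector fields with mean zero in the Navier--Stokes case. Let $\Pi$ be the orthogonal projection onto $H$. We take $f(v)=\Pi(u\cdot\nabla v)$ in the following three cases:
\begin{center}
\begin{tabular}{llll}
fractional Burgers equation: & $d=1$, & $u=v$, & $0<\alpha<1$;\\
quasi-geostrophic equation: & $d=2$, & $u=\nabla^\perp\Lambda^{-1}v$, & $0<\alpha\le1$;\\
fractional Navier--Stokes equation: & $d\ge2$, & $u=v$, & $0<\alpha\le1$.
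\end{tabular}
\end{center}
We use the standard Sobolev product estimate.

\head{Lemma 5.1} If $a+b$, $b+c$ and $a+c$ are positive and $a+b+c\ge\frac d2$, then
\[
\Big|\int g_1g_2g_3\Big|\le C\|g_1\|_{H^a}\|g_2\|_{H^b}\|g_3\|_{H^c}.
\]

\head{Lemma 5.2} Let $s\ge0$ and $0<\gamma<d$. For smooth $v,v_1,v_2\in H$ and $y=v_1-v_2$,
\begin{align*}
|\la f(v),v\ra_s|&\le C\sum_{i\le j}2^{i(\frac d2+1)}|\Delta_iv|\,\|\Delta_jv\|_s^2\le C\|v\|_{\frac d2+1-\gamma}\|v\|_{s+\frac\gamma2}^2,\tag{5.1}\\
|\la f(v_1)-f(v_2),y\ra|&\le C\big(\|v_1\|_{\frac d2+1-\gamma}+\|v_2\|_{\frac d2+1-\gamma}\big)\|y\|_{\frac\gamma2}^2.\tag{5.2}
\end{align*}
If $s_0>0$, $2s_0\ge s_c$ and $s_0+\frac32\alpha>1$, then $f$ extends continuously to a map $H^{s_0+\alpha}\to H^{-\alpha}$, and
\[
\|f(v)\|_{-\alpha}\le C\|v\|_{s_0}\|v\|_{s_0+\alpha}.\tag{5.3}
\]

\pf Expand $\la f(v),v\ra_s$ in Fourier series over triples $k+l+m=0$. Let $n_-$ and $n_+$ be the smallest and the largest of $|k|,|l|,|m|$.

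If $\operatorname{div}u=0$, then $\hat u(k)\cdot l=-\hat u(k)\cdot m$. Symmetrizing in $l$ and $m$, we find that the coefficient of $|\hat v(k)||\hat v(l)||\hat v(m)|$ is at most
\[
C\min\{|l|,|m|\}\,\big||m|^{2s}-|l|^{2s}\big|\le Cn_-n_+^{2s}.
\]
For the Burgers equation, full symmetrization gives a multiple of
\[
k|k|^{2s}+l|l|^{2s}+m|m|^{2s}=k(|k|^{2s}-|m|^{2s})+l(|l|^{2s}-|m|^{2s}).
\]
Ordering $|k|\le|l|\le|m|$, we see that this obeys the same bound.

With this ordering $|m|\le2|l|$, so in all cases
\[
|\la f(v),v\ra_s|\le C\sum_l|l|^{2s}|\hat v(l)|^2\sum_{|k|\le|l|}|k||\hat v(k)| .
\]
The Cauchy--Schwarz inequality on dyadic shells gives (5.1).

If $\operatorname{div}u=0$, then $\la f(v_1)-f(v_2),y\ra=\la(u_1-u_2)\cdot\nabla v_1,y\ra$. For the Burgers equation it equals $\frac14\int y^2\partial_x(v_1+v_2)$. Lemma 5.1 with exponents $(\frac\gamma2,\frac\gamma2,\frac d2-\gamma)$ gives (5.2).

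Finally, write $f$ in divergence form and apply Lemma 5.1 with exponents $(s_0+\frac\alpha2,s_0+\frac\alpha2,\alpha-1)$. This gives the continuity, and (5.3) follows by interpolation.\eop

\subsection{The three equations in the critical space}

Let $s_0\ge s_c$ and $s_0>0$. The choice $s_0=s_c$ is possible for every $\alpha$ above, except for $\alpha\ge\frac34$ when $d=1$ and $\alpha=1$ when $d=2$. Assume that, for some $s_1>s_0$,
\[
\begin{aligned}
\|G(v)\|_s&\le\rho(\|v\|_{s_0})(1+\|v\|_s)\qquad(s=s_0,s_1),\\
\|G(v_1)-G(v_2)\|_0&\le\big(\rho(\|v_1\|_{s_0})+\rho(\|v_2\|_{s_0})\big)|v_1-v_2|.
\end{aligned}\tag{5.4}
\]
For example, (5.4) holds for a finite sum $\sum_k\Pi g_k(x,\theta(x))\,dW_k$ with smooth $g_k$ that are affine in $\theta$. By Moser's inequality it holds for arbitrary smooth $g_k$ when $s_0>\frac d2$. This includes $s_0=s_c$ for all $\alpha<\frac12$.

When $d\ge2$ we also allow an independent transport noise $\sum_k\mathcal L_k\theta\circ d\tilde W_k$. Here the sum is finite and $\mathcal L_k=\Pi(b_k\cdot\nabla)$ with smooth divergence-free $b_k$. As usual, the equation is understood in its It\^o form.

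\head{Theorem 5.3} (i) For each of the three equations, with the noise just described, all conclusions of Theorem 3.2 hold in $H^{s_0}$.

(ii) If $s_c>0$ and the noise is $\beta\theta\,dW$, then Theorems 4.1 and 4.2 hold with $s_0=s_c$.

(iii) In the setting of (ii), let $\theta_0\in H^s$ with $s>\frac d2+1$. Let $V\in C([0,T^*);H^s)$ be the classical maximal solution of $V'+f(V)=0$, $V(0)=\theta_0$. Then
\[
\limsup_{|\beta|\to\infty}\beta^2p_\beta(\theta_0)\le\frac2{T^*}.
\]

\pf (i), (ii) Take $r=0$, and take $\gamma=\alpha$ in Lemma 5.2. Note that $\frac d2+1-\alpha\le s_0+\alpha$ and $s_0+\frac32\alpha-1\ge\frac12(d-\alpha)>0$. Since $\|v\|_{s+\alpha/2}^2\le\|v\|_s\|v\|_{s+\alpha}$, Young's inequality gives (c.1), (c.1$'$), (c.2) and (c.3) for $f$, with any $s_1>s_0$. For $s_0=s_c$, (5.1) gives (c.4). By (5.4), the contributions of $G$ are absorbed in $\Phi$.

The transport noise replaces $f$ by $f-\frac12\sum_k\mathcal L_k^2$ and adds the components $\mathcal L_kv$ to $G$. Since $d\ge2$, we have $s_0+\alpha\ge2-\alpha$, and (c.2) holds with $r_1=s_0+\alpha-1>0$. Each $\mathcal L=\mathcal L_k$ is skew-symmetric on $H$, so it contributes nothing to (c.3). For (c.1) we use the known cancellation (cf.\ [CFH19, TW22])
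\[
\big|\la\mathcal L^2v,v\ra_s+\|\mathcal Lv\|_s^2\big|+|\la\mathcal Lv,v\ra_s|\le C\|v\|_s^2 .
\]
To verify it, write $\Lambda^s\mathcal L\Lambda^{-s}=\mathcal L+B$, where $B$ is a pseudodifferential operator of order zero. With $S=B+B^*$ and $z=\Lambda^sv$, the two expressions equal $\frac12\la[S,\mathcal L]z,z\ra+\la Bz,Sz\ra$ and $\la Bz,z\ra$. The principal symbols of $S$ and $\mathcal L$ are scalar multiples of the symbol of $\Pi$, so $[S,\mathcal L]$ has order zero.

(iii) For linear noise every $s_1$ is allowed, so $v=\theta/M$ is smooth in space on $(0,\zeta)$. By uniqueness and this smoothing, the maximal solutions in $H^s$ and $H^{s_c}$ coincide. In particular $v\in C([0,\zeta);H^s)$.

Put $[v]=\sum_i2^{i(\frac d2+1)}|\Delta_iv|$. This norm dominates $\|\nabla v\|_{L^\infty}$, and it is dominated by $\|v\|_{s'}$ for every $s'>\frac d2+1$. By (5.1),
\[
\tfrac d{dt}\|v\|_s^2+2\|v\|_{s+\alpha}^2\le CM[v]\|v\|_s^2.\tag{5.5}
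\]
Fix $\bar T<T^*$, put $K_0=1+\sup_{[0,\bar T]}[V]$, and work on $\{I_\infty\le\bar T\}$. As long as $[v]\le K_0$, (5.5) gives $\|v\|_s\le K_1$. During this time $y=v(t)-V(I_t)$ satisfies
\[
\tfrac d{dt}|y|^2\le CK_0M|y|^2+2\|v\|_\alpha\|V(I_t)\|_\alpha .
\]
Hence $|y|^2\le Ct$ and, by interpolation, $[y]\le Ct^\vartheta$ for some $\vartheta>0$. All these constants are deterministic and independent of $\beta$. So there is a deterministic $t_0>0$, independent of $\beta$, with $\zeta>t_0$ and $\|v(t_0)\|_s\le K_1$.

After $t_0$, (5.5) gives $\frac d{dt}\|v\|_s\le CM\|v\|_s^2$. If $I_\infty-I_{t_0}\le1/(2CK_1)$, then $v$ is global and bounded in $H^s$. By Lemma 2.2, for $|\beta|\ge1$,
\[
p_\beta(\theta_0)\le\frac2{\beta^2\bar T}+Ce^{-\beta^2t_0/8}.
\]
Let $|\beta|\to\infty$ and then $\bar T\uparrow T^*$.\eop

\subsection{Optimality for the supercritical Burgers equation}

Let $d=1$ and $0<\alpha<\frac12$, so that $s_c=\frac32-2\alpha>\frac12$, and consider (4.1). Without noise, solutions can blow up in this range [ADV07, KNS08, DDL09]. We need a criterion with a sharp constant. We obtain it from the Hamilton--Jacobi form of the equation (cf.\ [Si11]) and the classical fact that a $C^1$ solution obeys the Hopf--Lax formula in both time directions (cf.\ [BCJS99]).

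Recall that
\[
A^\alpha U(x)=c_\alpha\int_{\mathbb R}\frac{U(x)-U(x+y)}{|y|^{1+2\alpha}}\,dy .
\]
For a continuous $\theta_0\in H$ with periodic primitive $U_0$, put
\begin{gather*}
D(x,h)=2U_0(x)-U_0(x+h)-U_0(x-h),\\
\Gamma=c_\alpha\int_{\mathbb R}\frac{\|U_0(\cdot+y)-U_0\|_{L^\infty}}{|y|^{1+2\alpha}}\,dy .
\end{gather*}
Since $2\alpha<1$, we have $\Gamma\le C\|\theta_0\|_{L^\infty}$.

\head{Lemma 5.4} Let $M$ be positive and continuous on $[0,t]$, and let $I_t=\int_0^tM$. Suppose that $v\in C([0,t]\times\mathbb T)$ is a distributional solution of
\[
\partial_tv+M\partial_x(v^2/2)+A^\alpha v=0,\qquad v(0)=\theta_0 .
\]
Then for all $x$ and $h$,
\[
D(x,h)\le\frac{h^2}{I_t}+4t\Gamma .
\]

\pf Adding a function of time to a primitive of $v$, we obtain a periodic $U$ with $U(0)=U_0$, $\partial_xU=v$ and
\[
\partial_tU+\tfrac12M(\partial_xU)^2+A^\alpha U=0 .
\]
Since $2\alpha<1$, the function $A^\alpha U$ is continuous. So $U\in C^1([0,t]\times\mathbb T)$.

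At a spatial maximum of $U(\cdot+y)-U$ the quadratic terms cancel, and the time derivative of this difference is nonpositive. The opposite holds at a minimum. Thus $\|U(\cdot+y)-U\|_{L^\infty}$ is nonincreasing in time, and $|A^\alpha U|\le\Gamma$.

By Peano's theorem there is a solution of $X'=Mv(\cdot,X)$ with $X(0)=x$. Put $z=X(t)$. Along $X$ the derivative of $U$ is $\frac12Mv^2-A^\alpha U$. By the Cauchy--Schwarz inequality,
\[
U(t,z)\ge U_0(x)+\frac{(z-x)^2}{2I_t}-t\Gamma .
\]
Next, for any $y$, let $p=(z-y)/I_t$ and follow the curve $t'\mapsto y+pI_{t'}$. Along it the derivative of $U$ is $M(pv-\frac12v^2)-A^\alpha U\le\frac12Mp^2+\Gamma$. Therefore
\[
U(t,z)\le U_0(y)+\frac{(z-y)^2}{2I_t}+t\Gamma .
\]
Add these inequalities for $y=x+h$ and $y=x-h$, and compare with the lower bound.\eop

By It\^o's formula, the lemma applies to $v=\theta/M$ for every solution $\theta$ that is continuous in space and time. In particular,
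\[
P(\zeta\le t)\ge P\Big(I_t>\frac{h^2}{D(x,h)-4t\Gamma}\Big)\qquad\text{if }D(x,h)>4t\Gamma.\tag{5.6}
\]
Lemma 2.2 also gives, for $0<\epsilon\le1$,
\[
P(I_t>y)\ge1-\exp\Big(-\frac2{(1+\epsilon)\beta^2y}\Big)-\Big(\frac2{\epsilon\beta^2y}\Big)^{1/2}e^{-\beta^2t/8}.\tag{5.7}
\]

\head{Theorem 5.5} (i) Let $0\ne\theta_0\in H^{s_c}$ and $m=\sup_{x<y}\frac{\theta_0(x)-\theta_0(y)}{y-x}\in(0,\infty]$. Then
\[
0<P(\zeta<\infty)\le1-e^{-2m/\beta^2}\quad\text{for all }\beta\ne0,\qquad \lim_{|\beta|\to\infty}\beta^2P(\zeta<\infty)=2m .
\]

(ii) Let $s=s_c+2\alpha\kappa$ with $0\le\kappa<1$. There are $c,C,\mu_0>0$ such that, whenever $0<\mu\le\mu_0$ and $\beta^2\ge C\log\frac1\mu$, some smooth $\theta_0$ satisfies
\[
\|\theta_0\|_s\le\mu|\beta|^{2\kappa},\qquad P(\zeta<\infty)\ge c\mu\Big(\log\frac1\mu\Big)^{\kappa-1}.
\]

(iii) There is $c>0$ such that, for all large $|\beta|$, some smooth $\theta_0$ satisfies $\|\theta_0\|_{3/2}=1$ and $P(\zeta<\infty)\ge c\beta^{-2}(\log|\beta|)^{1/2}$.

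(iv) Let $\frac12<s<s_c$ and $\beta\in\mathbb R$. There are smooth $\theta_0^k\to0$ in $H^s$ and times $t_k\to0$ with the following property. If $\theta^k$ is any solution from $\theta_0^k$ that is continuous in $H^s$ up to a stopping time $\tau^k$, then $P(\tau^k\ge t_k)\to0$.

\pf (i) We have $\sup_{x,h>0}D(x,h)/h^2=m$, because either side is the least $m'$ for which $U_0(x)+m'x^2/2$ is convex. Fix $x$ and $h$ with $D(x,h)>0$. For small $t$, (5.6) gives $P(\zeta\le t)>0$, since the law of $I_t$ has unbounded support. Taking $t=1/|\beta|$ in (5.6) and (5.7) gives
\[
\liminf_{|\beta|\to\infty}\beta^2P(\zeta<\infty)\ge\frac{2D(x,h)}{(1+\epsilon)h^2}.
\]
So the lower limit is at least $2m$.

For the upper bound assume $m<\infty$. On $(0,\zeta)$ the function $v$ is smooth in space, and $g=\partial_xv$ solves
\[
\partial_tg+Mv\,\partial_xg+A^\alpha g=-Mg^2 .
\]
By the maximum principle, $\max g$ is nonincreasing. If $\theta_0$ is smooth, the same principle gives
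\[
-g\le\frac m{1-mI_t}\qquad\text{while }mI_t<1 .
\]
Mollification does not increase $m$, so by Theorem 3.2(ii) this bound also holds for the given $\theta_0$.

Suppose that $\zeta<\infty$ and $mI_\infty\le1$. Then $mI_\zeta<1$, so $g$ is bounded on $[\zeta/2,\zeta)$. The estimate $\frac d{dt}\|v\|_2^2\le5M\|g\|_{L^\infty}\|v\|_2^2$ then bounds $v$ in $H^2\subset H^{s_c+\alpha}$ on that interval. This contradicts maximality. Hence $P(\zeta<\infty)\le P(I_\infty>1/m)$, and Lemma 2.2 proves (i).

(ii) Fix $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$. For $a>0$ and $0<h\le1$ let $U_0(x)=ah^2\psi(x/h)$, extended periodically, and let $\theta_0=U_0'$. Then
\[
D(0,h)=2ah^2,\qquad\Gamma\le C_0ah^{2-2\alpha},\qquad\|\theta_0\|_s\le C_1ah^{3/2-s}.
\]
By Lemma 5.4, with $t=h^{2\alpha}/(4C_0)$,
\[
\text{no continuous solution exists on $[0,t]$ if }I_t>1/a.\tag{5.8}
\]
Put $\ell=\log\frac1\mu$ and choose $h$ so that $t=8\ell/\beta^2$. Then $h\le1$ if $\beta^2\ge32C_0\ell$. Take $a=\mu|\beta|^{2\kappa}h^{s-3/2}/C_1$. Since $s-\frac32=2\alpha(\kappa-1)$, we have
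\[
z:=a/\beta^2=c\mu\ell^{\kappa-1}.
\]
By (5.7) with $\epsilon=1$, for small $\mu$,
\[
P(\zeta<\infty)\ge1-e^{-z}-(2z)^{1/2}\mu\ge z/2 .
\]

(iii) Let $n=\lfloor|\beta|^{1/2}\rfloor$, $h=1/n$, $t=h^2$ and $J=\sum_{k\le n}k^{-1}$. Take
\[
U_0(x)=(\pi J)^{-1/2}\sum_{k\le n}k^{-3}\cos kx .
\]
Then $\|\theta_0\|_{3/2}=1$, $\Gamma\le C$ and $D(0,h)\ge cJ^{1/2}h^2$. For large $|\beta|$, (5.6) gives $P(\zeta<\infty)\ge P(I_t>CJ^{-1/2})$. Since $\beta^2t\ge|\beta|$ and $J\ge c\log|\beta|$, (5.7) proves the claim.

(iv) Use the data from (ii) with $a=h^{-\gamma}$, where $2\alpha<\gamma<\frac32-s$, and let $h\to0$. Then $\|\theta_0\|_s\to0$, $t\to0$ and $at\to\infty$. Since $I_t/t\to1$ a.s., we get $P(I_t>1/a)\to1$. As $H^s\subset C(\mathbb T)$, (5.8) applies.\eop

\head{Remark 5.6} Theorem 3.2 becomes false if the exponent $2$ in (3.1) is replaced by any $p>2$. To see this, take the Burgers equation with $G=0$ and $s_0<s_c$ close to $s_c$. Apply Lemma 5.2 with $\gamma=\frac32-s_0-\alpha\in(\alpha,2\alpha)$. Young's inequality gives (c.1)--(c.3) with the exponent $2\alpha/(2\alpha-\gamma)$, which tends to $2$ as $s_0\uparrow s_c$. But Theorem 5.5(iv) contradicts Theorem 3.2(ii) at $\theta_0=0$.

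\end{document}
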